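\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\He}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Comparison for the horizontal mean curvature flow]{A short proof of the
comparison theorem for the horizontal mean curvature flow in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorem of Ferrari, Liu and Manfredi for
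the level-set equation of horizontal mean curvature flow in the Heisenberg group.
It uses one left-invariant penalty function and the Euclidean Crandall--Ishii
lemma. The hypothesis of axial symmetry turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A surface in the \textit{Heisenberg group} $\He$ moves by \textit{horizontal mean
curvature flow} when its horizontal normal velocity equals its horizontal mean
curvature. Requiring this of every level set of a function $u(p,t)$ leads to the
equation
\begin{equation}\label{mcf}
u_t-\tr\left[\left(I-\frac{\nabla_H u\otimes\nabla_H u}{|\nabla_H u|^2}\right)
(\nabla_H^2u)^\ast\right]=0,
\end{equation}
where $\nabla_Hu$ is the \textit{horizontal gradient} and $(\nabla_H^2u)^\ast$ is
the \textit{symmetrized horizontal Hessian}. As in the Euclidean theory
\cite{CGG, ES, G}, solutions are taken in the viscosity sense. The equation is
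singular at the \textit{characteristic points}, where $\nabla_Hu=0$, and these
can occur even on smooth level sets.

\subsection{Uniqueness}
F.~Ferrari, Q.~Liu and J.~J.~Manfredi \cite[Theorem 1.1]{FLM} proved the
following theorem under the additional hypothesis that $u$ or $v$ is invariant
under rotations about the vertical axis. We prove it without that hypothesis.

\begin{thm}[Comparison theorem]\label{thm main}
Let $u$ be upper semicontinuous and $v$ lower semicontinuous on
$\He\times[0,\infty)$. Suppose that $u$ is a subsolution and $v$ a supersolution
of \eqref{mcf} for $t>0$. Let $T>0$, and suppose that $u=a$ and $v=b$ on
$(\He\setminus K)\times[0,T]$, where $K$ is compact and $a\le b$ are constants.
If $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $\He\times[0,T]$.
\end{thm}

This is a direct consequence of the version for bounded domains.

\begin{thm}[Comparison in bounded domains]\label{thm bounded}
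Let $\Omega\subset\He$ be bounded and open, and let $T>0$. Let $u$ be upper
semicontinuous and $v$ lower semicontinuous on $\ol\Omega\times[0,T]$. Suppose
that $u$ is a subsolution and $v$ a supersolution of \eqref{mcf} in
$\Omega\times(0,T)$. If $u\le v$ on
$(\ol\Omega\times\{0\})\cup(\partial\Omega\times[0,T))$, then $u\le v$ on
$\ol\Omega\times[0,T)$.
\end{thm}

Before \cite{FLM}, L.~Capogna and G.~Citti \cite{CC} had obtained comparison in
Carnot groups for graphs, and for initial data ordered in a stronger sense.
Later, E.~Baspinar and G.~Citti \cite{BC} gave a comparison result without
symmetry in Carnot groups of step two. It concerns continuous solutions that are
constant outside a compact set, with a definition that replaces the operator by
the sub-Laplacian at singular points, and it is derived from an error estimate
for a Riemannian regularization. We do not know of an earlier proof, without
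symmetry, for semicontinuous sub- and supersolutions in the sense of \cite{FLM}.
See also \cite{O} for related singular equations, \cite{DS} for the equivalence
of several definitions, and \cite{BFF, CNP} for recent existence results.

\subsection{The penalty function}
When the variables are doubled, one would like a penalty $f(p,q)$ whose
horizontal gradients in $p$ and $q$ are opposite, and whose horizontal Hessians
vanish where these gradients do. It is observed in \cite{FLM} that, with the
Kor\'anyi gauge, $|p\cdot q^{-1}|^4$ has only the first property and
$|q^{-1}\cdot p|^4$ only the second. The proof there uses both functions. One
doubling argument shows that two definitions of solution are equivalent. A second
one gives comparison, with the help of a lemma on axisymmetric functions and a
case analysis at characteristic points.

We keep the second property and give up the first. Write
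$q^{-1}\cdot p=(h,w)\in\R^2\times\R$ and take
\[
f(p,q)=G(|h|^2)+\frac{w^2}{\ep}.
\]
At each of $p$ and $q$, equation \eqref{mcf} involves a single second derivative,
along the horizontal line perpendicular to the gradient. So we only need the
second derivative of $f$ as $p$ and $q$ move along their own lines. The two lines
have different directions, which produces a large term, but this term is
cancelled exactly by one coming from the noncommutativity of $\He$; see
\eqref{cancel}. What remains is small if $rG''(r)$ is small and $G$ is large
enough to force $|h|\le\ep$. Characteristic points require $G'(0)=0$. Since $1/r$
is not integrable at $0$, a logarithmic $G'$ meets all three demands.

The rest of the argument is standard \cite{CIL}. The use of $q^{-1}\cdot p$ at
characteristic points comes from \cite[Propositions 2.1 and 3.1]{FLM}. Testing
the matrix inequality with different directions at the two points is a device of
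H.~Ishii and P.-L.~Lions \cite{IL}, and our $G$ is a variant of the classical
logarithmic cutoff.

Section \ref{sec tools} contains the computation for $f$. Section \ref{sec defi}
recalls the notion of solution and the Crandall--Ishii lemma, which is the only
result we use without proof. Both theorems are proved in Section \ref{sec comp}.

\section{Tools from calculus in $\He$}\label{sec tools}

\subsection{Preliminaries}
From now on $|\cdot|$, $\la\cdot,\cdot\ra$, $D$ and $D^2$ are Euclidean. Let
$J(x_1,x_2)=(-x_2,x_1)$. The group $\He$ consists of the points
$p=(p',p_3)\in\R^2\times\R$, with
\[
p\cdot q=\left(p'+q',\ p_3+q_3+\tfrac12\la Jp',q'\ra\right),\qquad p^{-1}=-p.
\]
In terms of the vector fields $X_1=\partial_1-\frac{p_2}{2}\partial_3$ and
$X_2=\partial_2+\frac{p_1}{2}\partial_3$, we have
$\nabla_H\phi=(X_1\phi,X_2\phi)$, and $(\nabla_H^2\phi)^\ast$ is the $2\times2$
matrix with entries $\frac12(X_iX_j\phi+X_jX_i\phi)$.

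We identify $\xi\in\R^2$ with $(\xi,0)\in\He$. The integral curve of
$\xi_1X_1+\xi_2X_2$ through $p$ is the Euclidean straight line
\[
\tau\mapsto p\cdot\tau\xi=p+\tau\xi_p,\qquad
\xi_p:=\left(\xi,\tfrac12\la Jp',\xi\ra\right).
\]
Hence, for smooth $\phi$,
\begin{equation}\label{lines}
\begin{aligned}
\la\nabla_H\phi(p),\xi\ra
&=\frac{d}{d\tau}\Big|_{\tau=0}\phi(p\cdot\tau\xi)=\la D\phi(p),\xi_p\ra,\\
\la(\nabla_H^2\phi)^\ast(p)\,\xi,\xi\ra
&=\frac{d^2}{d\tau^2}\Big|_{\tau=0}\phi(p\cdot\tau\xi)
=\la D^2\phi(p)\,\xi_p,\xi_p\ra.
\end{aligned}
\end{equation}

\subsection{Derivatives of the auxiliary function}
Given $\ep>0$, set
\[
G(r)=\ep\int_0^r\log(1+k\rho)\,d\rho,
\]
where $k=k(\ep)>0$ is chosen so large that $G(\ep^2)\ge1/\ep$. The function $G$
is smooth on $(-1/k,\infty)$, and
\begin{equation}\label{G}
G(0)=G'(0)=0,\qquad G'(r)>0\ \text{ and }\ 0<rG''(r)\le\ep\quad\text{for }r>0.
\end{equation}
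Define
\begin{equation}\label{penalty}
f(p,q)=G(|h|^2)+\frac{w^2}{\ep},\qquad\text{where }(h,w)=q^{-1}\cdot p.
\end{equation}
Then $f$ is smooth and nonnegative, and $f(p,p)=0$. A superscript $p$ or $q$ will
indicate the variable of differentiation.

\begin{prop}\label{prop penalty}
Let $p,q\in\He$ and $(h,w)=q^{-1}\cdot p$.
\begin{enumerate}
\item[(i)] If $h=0$, then the horizontal gradient and the symmetrized horizontal
Hessian of $f$, in each of the two variables, vanish at $(p,q)$.
\item[(ii)] If $h\ne0$, then $\nabla_H^pf$ and $\nabla_H^qf$ are nonzero at
$(p,q)$, and there are unit vectors $\xi\perp\nabla_H^pf$ and
$\eta\perp\nabla_H^qf$ such that
\[
\frac{d^2}{d\tau^2}\Big|_{\tau=0}f(p\cdot\tau\xi,\,q\cdot\tau\eta)
\le16\ep+\frac{2|h|^2}{\ep}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For any $\xi,\eta\in\R^2$, the point
$(q\cdot\tau\eta)^{-1}\cdot(p\cdot\tau\xi)=(-\tau\eta)\cdot(h,w)\cdot\tau\xi$
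equals
\[
\left(h+\tau(\xi-\eta),\ \
w+\frac\tau2\la Jh,\xi+\eta\ra+\frac{\tau^2}{2}\la J\xi,\eta\ra\right).
\]
Put $A=2G'(|h|^2)$, $B=w/\ep$ and $\ell(\tau)=f(p\cdot\tau\xi,q\cdot\tau\eta)$.
The chain rule gives
\begin{align}
\ell'(0)&=A\la h,\xi-\eta\ra+B\la Jh,\xi+\eta\ra,\label{first}\\
\ell''(0)&=A|\xi-\eta|^2+2B\la J\xi,\eta\ra\label{second}\\
&\qquad+4G''(|h|^2)\la h,\xi-\eta\ra^2+\frac1{2\ep}\la Jh,\xi+\eta\ra^2.\nonumber
\end{align}

(i) If $h=0$, then $A=0$. Thus $\ell'(0)=\ell''(0)=0$ whenever $\eta=0$ or
$\xi=0$, and the claim follows from \eqref{lines}.

(ii) If $h\neq0$, then $A>0$. By \eqref{first},
\[
\nabla_H^pf=Ah+BJh,\qquad-\nabla_H^qf=Ah-BJh.
\]
Both vectors have length $L=|h|\sqrt{A^2+B^2}>0$. Applying $J/L$ to them, we get
the unit normals
\[
\xi=Ae+BJe,\qquad\eta=Ae-BJe,\qquad\text{where }e=Jh/L.
\]
Since $\xi-\eta=2BJe$ and $J\xi=AJe-Be$, the first two terms of \eqref{second}
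cancel:
\begin{equation}\label{cancel}
A|\xi-\eta|^2+2B\la J\xi,\eta\ra=4AB^2|e|^2-4AB^2|e|^2=0.
\end{equation}
As $|\xi\pm\eta|\le2$, the third term is at most $16|h|^2G''(|h|^2)\le16\ep$ by
\eqref{G}, and the fourth is at most $2|h|^2/\ep$.
\end{proof}

\section{Definition of solutions}\label{sec defi}

If $\nu\in\R^2\setminus\{0\}$ and $\xi$ is either unit vector perpendicular to
$\nu$, then $I-\nu\otimes\nu/|\nu|^2=\xi\otimes\xi$. So
\cite[Definition 3.2]{FLM}, whose Euclidean model is found in \cite{BG, G}, can
be written as follows.

\begin{defi}\label{defi}
Let $\mathcal O\subset\He\times(0,\infty)$ be open. An upper semicontinuous
function $u:\mathcal O\to\R$ is a \textit{subsolution} of \eqref{mcf} if, for
every smooth $\phi$, the following hold at each local maximum point of $u-\phi$:
\begin{enumerate}
\item[(i)] if $\nabla_H\phi=0$ and $(\nabla_H^2\phi)^\ast=0$, then $\phi_t\le0$;
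\item[(ii)] if $\nabla_H\phi\ne0$, then
$\phi_t\le\la(\nabla_H^2\phi)^\ast\xi,\xi\ra$ for the unit vectors
$\xi\perp\nabla_H\phi$.
\end{enumerate}
A function $v$ is a \textit{supersolution} if $-v$ is a subsolution.
\end{defi}

\begin{rmk}
The other two definitions in \cite{FLM}, which use the semicontinuous envelopes
of the operator, include (i) and (ii) as special cases. Our theorems therefore
apply to them as well, and no equivalence of definitions is needed.

Two conventions of \cite{FLM} differ harmlessly from ours. First, maxima are
global there. In our theorems $u$ is bounded above, so a test function touching
$u$ locally from above can be glued by a cutoff to the constant $\sup u$, and
then it touches globally. Second, the values $u=-\infty$ and $v=+\infty$ are not
excluded there. In that case apply Theorem \ref{thm bounded} to the subsolution
$\max\{u,-N\}$ and the supersolution $\min\{v,N\}$, with $N$ large.
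\end{rmk}

We regard $\mathcal O$ as a subset of $\R^4$ and write $\ol J^{2,+}u(\hat x)$ for
the closed Euclidean superjet of \cite{CIL}. Each of its elements is a limit of
pairs $(D\phi^n(x^n),D^2\phi^n(x^n))$, where $x^n\to\hat x$, $\phi^n$ is a
quadratic polynomial, and $u-\phi^n$ has a local maximum at $x^n$.

\begin{lem}[Crandall--Ishii {\cite[Theorem 3.2]{CIL}}]\label{lem CI}
Let $u$ and $-v$ be upper semicontinuous on $\mathcal O$, and let
$\Psi\in C^2(\mathcal O\times\mathcal O)$. Suppose that $u(x)-v(y)-\Psi(x,y)$ has
a local maximum at $(\hat x,\hat y)$, and put $S=D^2\Psi(\hat x,\hat y)$. Then
for every $\kappa>0$ there are symmetric matrices $\mathcal X,\mathcal Y$ with
\[
(D_x\Psi(\hat x,\hat y),\mathcal X)\in\ol J^{2,+}u(\hat x),\qquad
(D_y\Psi(\hat x,\hat y),\mathcal Y)\in\ol J^{2,+}(-v)(\hat y)
\]
and
\[
\begin{pmatrix}\mathcal X&0\\0&\mathcal Y\end{pmatrix}\le S+\kappa S^2.
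\]
\end{lem}

\section{Comparison principle}\label{sec comp}

\subsection{Tests along two horizontal lines}
Because horizontal lines are Euclidean lines, Lemma \ref{lem CI} takes a simple
form for \eqref{mcf} away from characteristic points.

\begin{lem}\label{lem lines}
Let $u$ be a subsolution and $v$ a supersolution in $\mathcal O$, and let $\Psi$
be smooth. Suppose that $u(p,t)-v(q,s)-\Psi(p,t,q,s)$ has a local maximum at
$(\hat p,\hat t,\hat q,\hat s)\in\mathcal O\times\mathcal O$, and that
$\nabla_H^p\Psi$ and $\nabla_H^q\Psi$ are nonzero there. Then at that point, for
unit vectors $\xi\perp\nabla_H^p\Psi$ and $\eta\perp\nabla_H^q\Psi$,
\[
\Psi_t+\Psi_s\le\frac{d^2}{d\tau^2}\Big|_{\tau=0}
\Psi(\hat p\cdot\tau\xi,\ \hat t,\ \hat q\cdot\tau\eta,\ \hat s).
\]
\end{lem}

\begin{proof}
Take $\mathcal X,\mathcal Y$ from Lemma \ref{lem CI}, with $x=(p,t)$ and
$y=(q,s)$. Set $\bar\xi=(\xi_{\hat p},0)$ and $\bar\eta=(\eta_{\hat q},0)$ in
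$\R^4$. Let $\phi^n$ and $x^n$ be test functions and points that yield
$(D_x\Psi,\mathcal X)$ in the limit. Since
$\nabla_H\phi^n(x^n)\to\nabla_H^p\Psi\ne0$, there are unit vectors
$\xi^n\perp\nabla_H\phi^n(x^n)$ converging to $\xi$. Definition \ref{defi}(ii)
and \eqref{lines} then give $\Psi_t\le\la\mathcal X\bar\xi,\bar\xi\ra$ as
$n\to\infty$. The same argument for the subsolution $-v$ gives
$\Psi_s\le\la\mathcal Y\bar\eta,\bar\eta\ra$. With $\zeta=(\bar\xi,\bar\eta)$ we
obtain
\[
\Psi_t+\Psi_s\le\la S\zeta,\zeta\ra+\kappa|S\zeta|^2.
\]
Let $\kappa\to0$. The term $\la S\zeta,\zeta\ra$ is the second derivative in the
statement, because $\hat p\cdot\tau\xi=\hat p+\tau\xi_{\hat p}$ and
$\hat q\cdot\tau\eta=\hat q+\tau\eta_{\hat q}$.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm bounded}]
Suppose that $u>v$ at some $(p_0,t_0)\in\ol\Omega\times[0,T)$. Choose $\sigma>0$
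so that
\[
\mu:=u(p_0,t_0)-v(p_0,t_0)-\frac{\sigma}{T-t_0}>0.
\]
Let $Q=\ol\Omega\times[0,T]$ and $M=\max_Qu-\min_Qv>0$. For $0<\ep<1/M$, take $f$
from \eqref{penalty} and set
\[
\Psi(p,t,q,s)=f(p,q)+\frac{(t-s)^2}{\ep}+\frac{\sigma}{T-t},
\]
with $\Psi=+\infty$ when $t=T$. The upper semicontinuous function
$u(p,t)-v(q,s)-\Psi$ attains its maximum over $Q\times Q$ at some point
$(p^\ep,t^\ep,q^\ep,s^\ep)$, and this maximum is at least $\mu$. Hence
$0\le\Psi\le M$ at that point, and
\begin{equation}\label{gap}
u(p^\ep,t^\ep)-v(q^\ep,s^\ep)\ge\mu.
\end{equation}
Write $(h^\ep,w^\ep)=(q^\ep)^{-1}\cdot p^\ep$. Since $G$ is increasing on
$[0,\infty)$ and $G(\ep^2)\ge1/\ep>M$, the bound $\Psi\le M$ gives
\begin{equation}\label{close}
|h^\ep|\le\ep,\qquad(w^\ep)^2+(t^\ep-s^\ep)^2\le M\ep,\qquad
t^\ep\le T-\sigma/M.
\end{equation}
Along a sequence $\ep\to0$, the points $(p^\ep,t^\ep)$ and $(q^\ep,s^\ep)$
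therefore have a common limit in $\ol\Omega\times[0,T)$. By \eqref{gap} and
semicontinuity, $u-v\ge\mu$ at the limit, so it lies in $\Omega\times(0,T)$. Thus
both points lie in $\Omega\times(0,T)$ for small $\ep$ in the sequence. Fix such
an $\ep$ with $18\ep<\sigma/T^2$. At the maximum point we then have
\begin{equation}\label{time}
\Psi_t+\Psi_s=\frac{\sigma}{(T-t^\ep)^2}>18\ep.
\end{equation}

\noindent\textbf{Case A.} If $h^\ep\ne0$, then Proposition
\ref{prop penalty}(ii), Lemma \ref{lem lines} and \eqref{close} give
\[
\Psi_t+\Psi_s\le16\ep+\frac{2|h^\ep|^2}{\ep}\le18\ep,
\]
which contradicts \eqref{time}.

\noindent\textbf{Case B.} If $h^\ep=0$, we use $\Psi(\cdot,\cdot,q^\ep,s^\ep)$ as
a test function for $u$ and $\Psi(p^\ep,t^\ep,\cdot,\cdot)$ as a test function
for $-v$. Proposition \ref{prop penalty}(i) and Definition \ref{defi}(i) give
$\Psi_t\le0$ and $\Psi_s\le0$, which again contradicts \eqref{time}.
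\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take a bounded open set $\Omega\supset K$ and $\theta>0$. We have $u-v=a-b\le0$
on $(\He\setminus\Omega)\times[0,T]$. Since $u-v$ is upper semicontinuous and
$\partial\Omega$ is compact, there is $T'>T$ such that $u-\theta\le v$ on
$\partial\Omega\times[0,T']$. Theorem \ref{thm bounded}, applied to $u-\theta$
and $v$ with final time $T'$, gives $u-\theta\le v$ on $\ol\Omega\times[0,T]$.
Now let $\theta\to0$.
\end{proof}

\begin{rmk}
In Theorem \ref{thm main}, as in \cite{FLM}, the equation is assumed in
$\He\times(0,T)$ for every $T>0$. If it is assumed for one value of $T$ only,
Theorem \ref{thm bounded} still gives $u\le v$ on $\He\times[0,T)$. The time
$t=T$ must then be excluded even for axisymmetric functions: take $v=0$, and let
$u$ be the indicator function of the single point $p=0$, $t=T$.
\end{rmk}

\end{document}
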